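\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\trg}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Shrinking solitons with nonnegative Ricci curvature]{A splitting theorem for shrinking Ricci solitons with nonnegative Ricci curvature}
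\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete gradient shrinking Ricci solitons with bounded scalar curvature whose Ricci curvature is nonnegative outside a compact set. We prove, in every dimension, that if a distant level hypersurface of the potential function has infinite fundamental group, then the soliton is a finite quotient of the product of a compact soliton with $\R^2$. In dimension four, it follows that such a soliton, if noncompact, is flat, is a finite quotient of $\Sph^2\times\R^2$, or has all of its ends asymptotic to quotients of $\Sph^3\times\R$. This extends the theorem of Cheng and Zhou on constant scalar curvature. We also prove that the conjecture of Cao on constant scalar curvature holds for linearly stable solitons of any dimension, and we give an explicit counterexample to its analogue for the harmonic Ricci flow.
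\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

A gradient shrinking Ricci soliton $(M^n,g,f,\lambda)$ consists of a connected Riemannian manifold, a smooth function and a constant $\lambda>0$ related by
\begin{align}\label{fundeq}
	\Ric+\nabla^2f=\lambda g.
\end{align}
A complete one is rigid, in the sense of Petersen and Wylie \cite{pewy}, when its universal covering is the product of an Einstein manifold and a Gaussian soliton.

Two problems, both due to Cao, ask whether information on the Ricci tensor alone forces such a splitting. The first is the conjecture that constant scalar curvature $R$ implies rigidity. It has been established in dimension four by Cheng and Zhou \cite{chengzhou}, in dimension five by Hor\'acio \cite{horfocal}, for K\"ahler solitons \cite{hlowz}, when the critical set of $f$ is totally geodesic \cite{lloqwz}, and when the level hypersurfaces of $f$ have parallel second fundamental form \cite{horlevel}.

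The second is the question whether a complete gradient shrinking Ricci soliton with $\Ric>0$ must be compact. In a stronger form, it asks whether the universal covering of a noncompact one with $\Ric\geq0$ splits off a line; see \cite[Questions 1.1 and 1.2]{tensor}. The answer is affirmative when the sectional curvature is nonnegative, by a theorem of Munteanu and Wang \cite{mwpos}, and in the K\"ahler case \cite{tensor}. The two problems overlap, since $R=(n-2)\lambda$ implies $\Ric\geq0$ \cite{fr16}. This is the value of $R$ treated by Cheng and Zhou.

The results of \cite{horlevel} deduce rigidity from the local geometry of one level hypersurface of $f$, assuming that $R$ is constant. Here we show that, when the Ricci curvature is nonnegative, the topology of one level hypersurface can already force a splitting, and that $R$ need only be bounded. In that case $f$ is proper and its critical set is compact. Hence the hypersurfaces $f^{-1}(t)$ with $t$ large are regular and diffeomorphic to each other. We call their connected components the distant level hypersurfaces of $f$.

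\begin{theorem}\label{thm_split}
Let $(M^n,g,f,\lambda)$ be a complete gradient shrinking Ricci soliton with bounded scalar curvature, and suppose that $\Ric\geq0$ outside a compact set. If some distant level hypersurface of $f$ has infinite fundamental group, then $M$ is a finite quotient of $N^{n-2}\times\R^2$, where $N$ is a compact gradient shrinking Ricci soliton.
\end{theorem}

No bound on the sectional curvature and no convergence at infinity are assumed, and $N$ need not be Einstein. The sign condition cannot be dropped. The soliton of Bamler, Cifarelli, Conlon and Deruelle \cite{bccd} has bounded curvature and an end diffeomorphic to $\Sph^2\times\Sph^1\times\R$, and it does not split.

\begin{corollary}\label{cor_cone}
Let $(M^n,g,f,\lambda)$ be a complete noncompact gradient shrinking Ricci soliton with bounded scalar curvature and $\Ric\geq0$.
\begin{enumerate}
\item If $\Ric>0$ at some point, then the distant level hypersurfaces of $f$ have finite fundamental group.
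\item If some asymptotic cone of $M$ is the metric cone over a circle, based at its vertex, then $M$ is a finite quotient of $N^{n-2}\times\R^2$ with $N$ compact.
\end{enumerate}
\end{corollary}

In dimension four, Theorem \ref{thm_split} and the description of the ends given by Munteanu and Wang \cite{mwinf} reduce the second problem, for bounded scalar curvature, to a single type of end.

\begin{theorem}\label{thm_four}
Let $(M^4,g,f,\lambda)$ be a complete noncompact gradient shrinking Ricci soliton with bounded scalar curvature, and suppose that $\Ric\geq0$ outside a compact set. Then one of the following holds:
\begin{enumerate}
\item $M$ is the Gaussian soliton $\R^4$;
\item $M$ is a finite quotient of $\Sph^2\times\R^2$;
\item every end of $M$ is smoothly asymptotic to a round cylinder $\R\times\Sph^3/\Gamma$.
\end{enumerate}
In particular, $M$ is rigid if $\sup R<3\lambda$.
\end{theorem}

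The last assertion contains the theorem of Cheng and Zhou, which is the case $R=2\lambda$. The closest earlier result is due to Wu and Wu \cite{wuwu}. They reached the same conclusion when $\Ric\geq0$ and $\sup R<3\lambda$, assuming in addition either a specific upper bound for the sectional curvature or nonnegative bi-Ricci curvature.

We next return to constant scalar curvature, with no sign assumption on the Ricci tensor. For a symmetric two-tensor $h$, put
\[
	(\cL h)_{ij}=\Delta_fh_{ij}+2R_{ikjl}h_{kl},\qquad \cQ(h)=\int_M\inner{\cL h}{h}e^{-f},
\]
where $\Delta_f=\Delta-\nabla_{\nabla f}$, and let $\divg_fh=\divg h-h(\nabla f,\cdot)$. On tensors with $\divg_fh=0$ which are orthogonal to $\Ric$, the second variation of Perelman's entropy is a positive multiple of $\cQ$ \cite{chi,caozhu}. If $\nabla^2y=0$, then $\cL(y\Ric)=2\lambda y\Ric$. These directions are present even on round cylinders, so we exclude them.

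\begin{definition}\label{def_stable}
A complete gradient shrinking Ricci soliton is linearly stable if $\cQ(h)\leq0$ for every compactly supported $h$ such that $\divg_fh=0$ and $\int_M\inner{h}{y\Ric}e^{-f}=0$ for all functions $y$ with $\nabla^2y=0$.
\end{definition}

\begin{theorem}\label{thm_stable}
A complete, linearly stable gradient shrinking Ricci soliton with constant scalar curvature is rigid.
\end{theorem}

We do not solve either problem of Cao in full. In particular, we do not know whether a soliton with $\Ric>0$ can occur in case (3) of Theorem \ref{thm_four}. Our last result shows a limitation of arguments which only use a lower bound for the Ricci tensor. Recall that a gradient shrinking soliton of the harmonic Ricci flow \cite{muller} is given by $(M,g,f,\lambda)$ and a map $\Phi\colon M\to(Z,g_Z)$, with tension field $\tau(\Phi)$, such that
\begin{align}\label{eq_harmonic}
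	S+\nabla^2f=\lambda g,\qquad \tau(\Phi)=\dd\Phi(\nabla f),\qquad\text{where } S=\Ric-\Phi^*g_Z.
\end{align}
In this setting, $S$ and $\trg S$ play the roles of $\Ric$ and $R$.

\begin{proposition}\label{prop_example}
There is a complete solution of \eqref{eq_harmonic} on $\R^3\times\Sph^2$, with $\lambda>0$ and $Z$ closed, such that $S\geq0$, $\trg S=2\lambda$, and $g$ does not split off a line.
\end{proposition}

This metric is a doubly warped product over an interval, so the rigidity theorem of \cite{horlevel} does not extend to \eqref{eq_harmonic} either.

The proof of Theorem \ref{thm_split} is modeled on the splitting theorem of Cheeger and Gromoll \cite{cg,eh}, but no line is available at the start. We work on the universal covering of an end, which is a manifold with boundary. The flow of $\nabla f$ maps it to a metric cone, and this map does not increase distances because $\Ric\geq0$. When the fundamental group is infinite, the cone contains two opposite directions together with a direction orthogonal to both. The sum $\beta$ of the Busemann functions of the opposite directions is nonnegative, and it is bounded along the orthogonal one. The main point is that, with the right normalization, each Busemann function satisfies $\Delta_fb\leq-\lambda b$. A positive solution of this inequality must grow linearly, by a barrier argument of the kind used by Chow, Lu and Yang \cite{cly} for the scalar curvature. Hence $\beta$ vanishes on an open set, and this produces a parallel vector field.

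\section{Preliminaries}\label{sec_prelim}

Except in Section \ref{sec_example}, $(M^n,g,f,\lambda)$ is a complete gradient shrinking Ricci soliton, scaled so that $\lambda=1$. In an orthonormal frame, $R_{ijij}$ is a sectional curvature, and elsewhere repeated indices are summed. After adding a constant to $f$, we have the standard identities (see \cite{pewy})
\begin{gather}
	R+\Delta f=n,\qquad \nabla R=2\Ric(\nabla f),\qquad R+|\nabla f|^2=2f,\label{eq_identities}\\
	R_{ijkl}\nabla_lf=\nabla_jR_{ik}-\nabla_iR_{jk},\qquad \cL\Ric=2\Ric,\qquad \divg_f\Ric=0.\label{eq_tensors}
\end{gather}
We also use the following known facts.
\begin{itemize}
\item $R>0$, unless $M$ is the Gaussian soliton \cite{chen,prs}.
\item The function $\rho=\sqrt{2f}$ differs from the distance to a fixed point by a bounded amount, and $M$ has at most Euclidean volume growth \cite{caozhou}.
\item The group $\pi_1(M)$ is finite \cite{wylie}.
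\item The metric $g$ is real analytic \cite{kot}.
\end{itemize}
By \eqref{eq_identities}, $|\nabla\rho|\leq1$ and
\begin{align}\label{eq_rho}
	\inner{\nabla f}{\nabla\rho}=\rho-\frac{R}{\rho},\qquad \Delta_f\rho^2=2n-2\rho^2,\qquad \Delta_f\rho\leq\frac{n}{\rho}-\rho.
\end{align}
The vector field $\nabla f$ is complete, and we denote its flow by $\varphi_s$.

Assume now that $R\leq\Lambda$ and that $\Ric\geq0$ outside a compact set. Fix $\rho_0>\sqrt{\Lambda}$ such that $\Ric\geq0$ on $\{\rho\geq\rho_0\}$. There $|\nabla f|^2=\rho^2-R>0$. Thus the flow identifies each component $E$ of $\{\rho\geq\rho_0\}$ with $\Sigma\times[0,\infty)$, where $\Sigma=\partial E$ is a distant level hypersurface. Let
\[
	\tE=\tS\times[0,\infty)
\]
be the universal covering of $E$. We keep the notation $g$, $f$, $\rho$, $\varphi_s$ for the lifted objects, with $s\geq0$.

The length metric $d$ of $\tE$ is complete and locally compact. Hence bounded sets are relatively compact, and any two points are joined by a shortest path. Since $\rho$ is $1$-Lipschitz, every point $z$ of a shortest path from $x$ to $y$ satisfies
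\begin{align}\label{eq_avoid}
	2\rho(z)\geq\rho(x)+\rho(y)-d(x,y).
\end{align}
In particular, if $d(x,y)<\rho(x)+\rho(y)-2\rho_0$, then the path avoids the boundary and is a smooth geodesic. Along a unit speed geodesic $\gamma$, equation \eqref{fundeq} reads
\begin{align}\label{eq_fpp}
	(f\circ\gamma)''=1-\Ric(\gamma',\gamma').
\end{align}
The error term is controlled by the following estimate of Hamilton and Perelman (cf. \cite[Lemma 8.3]{perelman}).

\begin{lemma}\label{lem_integral}
Every minimizing unit speed geodesic $\gamma\colon[0,\ell]\to\tE\setminus\partial\tE$ satisfies
\[
	0\leq\int_0^\ell\Ric(\gamma',\gamma')\leq C_0,\qquad C_0=2(n-1)+2\Lambda.
\]
\end{lemma}

\begin{proof}
We have $0\leq\Ric\leq\Lambda g$, which suffices if $\ell\leq2$. Otherwise, let $\chi(t)=\min\{t,1,\ell-t\}$. The second variation formula gives $\int\chi^2\Ric(\gamma',\gamma')\leq2(n-1)$, and $\int(1-\chi^2)\Ric(\gamma',\gamma')\leq2\Lambda$.
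\end{proof}

Differential inequalities for continuous functions are understood in the barrier sense. Thus $\Delta_fu\leq v$ at $x$ means that, for every $\varepsilon>0$, there is a smooth function $\bar u\geq u$ near $x$ with $\bar u(x)=u(x)$ and $\Delta_f\bar u(x)\leq v(x)+\varepsilon$. The strong maximum principle holds in this sense \cite{calabi}.

\section{Angles at infinity}\label{sec_cone}

We keep the assumptions and the notation introduced above. For $x,y\in\tE$, put
\begin{align*}
	D(x,y)&=\min\{d(x,y),\ \rho(x)+\rho(y)\},\\
	D_0(x,y)&=\min\{d(x,y),\ \rho(x)+\rho(y)-2\rho_0\}.
\end{align*}
Since $\rho$ is $1$-Lipschitz, $D$ is a metric, and $0\leq D-D_0\leq2\rho_0$.

We shall differentiate $D_0$ while $x$ and $y$ move along smooth curves. The resulting function is locally Lipschitz. At a point of differentiability, its derivative equals that of any smooth function touching it from above. If $D_0=\rho(x)+\rho(y)-2\rho_0$, we use this expression as the touching function. Otherwise, $x$ and $y$ are joined by a minimizing geodesic in the interior, and we use the first variation of its length.

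\begin{lemma}\label{lem_limit}
The limits
\[
	r(x)=\lim_{s\to\infty}e^{-s}\rho(\varphi_sx),\qquad d_\infty(x,y)=\lim_{s\to\infty}e^{-s}D(\varphi_sx,\varphi_sy)
\]
exist and, with $C_1=C_0+2\rho_0$, they satisfy
\begin{align}\label{eq_compare}
	\rho^2-\Lambda\leq r^2\leq\rho^2,\qquad D-C_1\leq d_\infty\leq D.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq_rho},
\begin{align}\label{eq_rhoflow}
	\frac{\dd}{\dd s}\left(e^{-2s}\rho^2\circ\varphi_s\right)=-2e^{-2s}R\circ\varphi_s,
\end{align}
which proves the assertions on $r$.

Since $\nabla^2f\leq g$ on $\tE$, the function $e^{-s}d(\varphi_sx,\varphi_sy)$ is nonincreasing in $s$. By \eqref{eq_rhoflow}, so is $e^{-s}D(\varphi_sx,\varphi_sy)$. Hence $d_\infty$ exists and $d_\infty\leq D$.

For the lower bound, let $u(s)=D_0(\varphi_sx,\varphi_sy)$. We claim that $u'\geq u-C_0$ almost everywhere. In the first of the two cases above, this follows from \eqref{eq_rho} and $R/\rho<\rho_0$. In the second, if $\gamma\colon[0,\ell]\to\tE$ is the minimizing geodesic, then
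\[
	u'=(f\circ\gamma)'(\ell)-(f\circ\gamma)'(0)\geq\ell-C_0
\]
by \eqref{eq_fpp} and Lemma \ref{lem_integral}. Thus $e^{-s}(u-C_0)$ is nondecreasing, and $d_\infty\geq D_0-C_0\geq D-C_1$.
\end{proof}

It follows that $d_\infty$ is a continuous pseudometric, that $r$ is continuous and positive, and that $|r(x)-r(y)|\leq d_\infty(x,y)\leq r(x)+r(y)$. Moreover, $r\circ\varphi_s=e^sr$, and $\rho-r\to0$ as $\rho\to\infty$. We define $c(x,y)\in[-1,1]$ by the law of cosines,
\begin{align}\label{eq_cosine}
	d_\infty(x,y)^2=r(x)^2+r(y)^2-2r(x)r(y)\,c(x,y).
\end{align}
The next lemma says that $d_\infty$ is a cone metric.

\begin{lemma}\label{lem_cone}
For all $x,y\in\tE$ and $t\geq0$, we have $c(\varphi_tx,y)=c(x,y)$.
\end{lemma}

\begin{proof}
Let $P(x,y)=\rho(x)^2+\rho(y)^2-D_0(x,y)^2$. Let $x$ move along $\nabla f$ while $y$ stays fixed, and denote the derivative by a dot. We claim that, almost everywhere,
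\begin{align}\label{eq_Pdot}
	|\dot P-P|\leq C\big(\rho(x)+\rho(y)\big),
\end{align}
with $C$ independent of $x$ and $y$.

In the first case, $P=-2\rho(x)\rho(y)+4\rho_0(\rho(x)+\rho(y))-4\rho_0^2$, and \eqref{eq_Pdot} follows from \eqref{eq_rho}. In the second, let $\gamma\colon[0,\ell]\to\tE$ be a minimizing geodesic from $y$ to $x$. Taylor's formula at $\ell$, together with \eqref{eq_fpp} and Lemma \ref{lem_integral}, gives
\[
	\rho(y)^2=\rho(x)^2-2\ell\,(f\circ\gamma)'(\ell)+\ell^2+O(\ell).
\]
Therefore
\[
	\dot P=2\rho(x)^2-2R(x)-2\ell\,(f\circ\gamma)'(\ell)=P+O(\ell+1),
\]
and \eqref{eq_Pdot} follows from $\ell\leq\rho(x)+\rho(y)$.

Integrating \eqref{eq_Pdot}, we obtain
\[
	|P(\varphi_tx,y)-e^tP(x,y)|\leq C_t\big(\rho(x)+\rho(y)\big).
\]
We apply this to $\varphi_sx$ and $\varphi_sy$, multiply by $e^{-2s}$ and let $s\to\infty$. Since $e^{-2s}P(\varphi_sx,\varphi_sy)$ tends to $2r(x)r(y)c(x,y)$, the lemma follows.
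\end{proof}

Thus $c$ depends only on the flow lines through $x$ and $y$. We may regard it as a continuous function on $\tS\times\tS$, invariant under deck transformations. Put
\[
	\delta=\sqrt{2-2c}\in[0,2].
\]
If $r(x)=r(y)=T$, then $d_\infty(x,y)=T\delta(x,y)$. Hence $\delta$ satisfies the triangle inequality.

\begin{lemma}\label{lem_proper}
If $K\subset\tS$ is compact and $\varepsilon>0$, then the set of $y\in\tS$ such that $\delta(x,y)\leq2-\varepsilon$ for some $x\in K$ is compact.
\end{lemma}

\begin{proof}
The set is closed. Fix $T>\max\{\rho_0,C_1/\varepsilon\}$, and let $x_T$ and $y_T$ be the points of the flow lines of $x$ and $y$ at which $r=T$. By \eqref{eq_compare},
\[
	D(x_T,y_T)\leq(2-\varepsilon)T+C_1<2T\leq\rho(x_T)+\rho(y_T).
\]
Hence $d(x_T,y_T)<2T$. The points $x_T$ range over a compact set, so the points $y_T$ lie in a compact subset of $\tE$. Their projections to $\tS$ therefore lie in a compact set.
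\end{proof}

The fundamental group enters the analysis only through the following lemma.

\begin{lemma}\label{lem_triple}
If $\pi_1(\Sigma)$ is infinite, then there are $\xi_+,\xi_-,\eta\in\tS$ such that
\[
	c(\xi_+,\xi_-)=-1,\qquad c(\eta,\xi_+)=c(\eta,\xi_-)=0.
\]
\end{lemma}

\begin{proof}
Fix $x\in\tS$. Since $\tS$ is noncompact, Lemma \ref{lem_proper} gives $\sup\delta(x,\cdot)=2$. Since $\tS$ is connected, there are points $y_i\in\tS$ such that $\delta_i=\delta(x,y_i)<2$ and $\delta_i\to2$.

Fix $i$, and move $x$ and $y_i$ along the flow to the points $p$ and $q$ at which $r=T$. For large $T$, \eqref{eq_compare} and \eqref{eq_avoid} show that $p$ and $q$ are joined by a minimizing geodesic in the interior, of length $\ell=\delta_iT+O(1)$. Let $z$ be its midpoint. By \eqref{eq_fpp}, Lemma \ref{lem_integral} and \eqref{eq_compare},
\[
	r(z)^2=T^2-\frac{\ell^2}{4}+O(T).
\]
The numbers $d_\infty(z,p)$ and $d_\infty(z,q)$ are at most $\ell/2$, and their sum is at least $\delta_iT$. Hence both are equal to $\ell/2+O(1)$. By \eqref{eq_cosine}, $c(z,x)$ and $c(z,y_i)$ tend to $(1-\delta_i^2/4)^{1/2}$ as $T\to\infty$.

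We can therefore choose $z_i\in\tS$ with $c(z_i,x)\to0$ and $c(z_i,y_i)\to0$. Apply to each triple $(x,y_i,z_i)$ a deck transformation which carries $z_i$ into a fixed compact set. By Lemma \ref{lem_proper}, the other two points also remain in a compact set. Any limit of these triples has the required properties.
\end{proof}

\section{Level hypersurfaces with infinite fundamental group}\label{sec_split}

Let $\xi\in\tS$. For a sequence $p_j\in\tE$, we write $p_j\to\xi$ if $\rho(p_j)\to\infty$ and $\delta(p_j,\xi)\to0$. We define
\begin{align}\label{eq_busemann}
	b_\xi(x)=\inf\Big\{\liminf_{j\to\infty}\big(D(x,p_j)-\rho(p_j)\big)\ :\ p_j\to\xi\Big\}.
\end{align}
This function is $1$-Lipschitz, and a diagonal argument shows that the infimum is attained at each $x$. It matters that the infimum runs over all sequences with direction $\xi$, and not only over the points of one ray.

If $p_j\to\xi$, then $c(x,p_j)\to c(x,\xi)$ by the triangle inequality for $\delta$, so \eqref{eq_cosine} gives
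\begin{align}\label{eq_conebusemann}
	d_\infty(x,p_j)-r(p_j)\to-r(x)\,c(x,\xi).
\end{align}
Together with \eqref{eq_compare}, this yields
\begin{align}\label{eq_bbounds}
	-r(x)\,c(x,\xi)\leq b_\xi(x)\leq-r(x)\,c(x,\xi)+C_1.
\end{align}
Fix $\rho_1=2(C_1+2\rho_0+3)$, and consider the open set
\[
	U_\xi=\left\{x\in\tE\ :\ c(x,\xi)>-\tfrac12,\ \rho(x)>\rho_1\right\}.
\]

\begin{lemma}\label{lem_super}
On $U_\xi$ we have $\Delta_fb_\xi\leq-b_\xi$. Moreover, each $x\in U_\xi$ is the initial point of a unit speed ray $\gamma$ such that $b_\xi(\gamma(t))=b_\xi(x)-t$.
\end{lemma}

\begin{proof}
Write $b=b_\xi$, and choose $p_j\to\xi$ with $D(x,p_j)-\rho(p_j)\to b(x)$. By \eqref{eq_bbounds}, for large $j$,
\[
	D(x,p_j)\leq\rho(p_j)+\tfrac12\rho(x)+C_1+1<\rho(p_j)+\rho(x)-2\rho_0-2.
\]
Thus $D(x,p_j)=d(x,p_j)$ and, by \eqref{eq_avoid}, the shortest paths from $x$ to $p_j$ are geodesics contained in $\{\rho\geq\rho_0+1\}$. A subsequence converges to a ray $\gamma$ in the same set. Using the sequence $p_j$ in \eqref{eq_busemann} at the point $\gamma(t)$, we get $b(\gamma(t))\leq b(x)-t$. Equality holds because $b$ is $1$-Lipschitz.

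By \eqref{eq_bbounds}, $r(\gamma(t))\,c(\gamma(t),\xi)\geq t-b(x)$, while $r(\gamma(t))\leq\rho(x)+t$. Hence $\gamma(t)\to\xi$ as $t\to\infty$. The points $\gamma(t)$ are therefore admissible in \eqref{eq_busemann}, and
\begin{align}\label{eq_admissible}
	b(x)\leq\liminf_{t\to\infty}\big(t-\rho(\gamma(t))\big).
\end{align}
Put $a=\inner{\nabla f(x)}{\gamma'(0)}$ and $I=\int_0^\infty\Ric(\gamma',\gamma')$, which is finite by Lemma \ref{lem_integral}. Integrating \eqref{eq_fpp} twice, we find
\[
	f(\gamma(t))=\frac{t^2}{2}+(a-I)t+o(t),\qquad\text{so that}\qquad \rho(\gamma(t))=t+a-I+o(1).
\]
Thus \eqref{eq_admissible} becomes
\begin{align}\label{eq_key}
	b(x)\leq I-a.
\end{align}

We now construct the barriers. For a small vector $V\in T_x\tE$, let $V(u)$ be its parallel transport along $\gamma$. Let $\ell_t(\exp_xV)$ be the length of the curve
\[
	u\mapsto\exp_{\gamma(u)}\big((1-u/t)V(u)\big),\qquad 0\leq u\leq t.
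\]
Then $\ell_t$ is smooth near $x$, $\ell_t(x)=t$ and $\ell_t\geq d(\cdot,\gamma(t))$. Consequently, $b(x)-t+\ell_t$ touches $b$ from above at $x$. By the first and second variation formulas, $\nabla\ell_t(x)=-\gamma'(0)$ and
\[
	\Delta_f\ell_t(x)=\frac{n-1}{t}-\int_0^t\left(1-\frac ut\right)^2\Ric(\gamma',\gamma')\,\dd u+a.
\]
As $t\to\infty$, the right-hand side tends to $a-I$, which is at most $-b(x)$ by \eqref{eq_key}.
\end{proof}

\begin{proposition}\label{prop_parallel}
If $\pi_1(\Sigma)$ is infinite, then some nonempty open subset of $\tE$ carries a parallel unit vector field.
\end{proposition}

\begin{proof}
Let $\xi_+,\xi_-,\eta$ be given by Lemma \ref{lem_triple}, and put $\beta=b_{\xi_+}+b_{\xi_-}$. If $p_\pm$ lie on the flow lines of $\xi_\pm$, then, for every $x$,
\[
	r(p_+)+r(p_-)=d_\infty(p_+,p_-)\leq d_\infty(x,p_+)+d_\infty(x,p_-).
\]
Letting $r(p_\pm)\to\infty$ and using \eqref{eq_conebusemann}, we get $c(x,\xi_+)+c(x,\xi_-)\leq0$. Hence \eqref{eq_bbounds} gives
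\begin{align}\label{eq_beta}
	\beta\geq0\ \text{ on }\tE,\qquad \beta\leq2C_1\ \text{ on the flow line of }\eta.
\end{align}

Fix $\rho_2>\max\{\rho_1,2n,49\}$, and set
\[
	\Omega=\left\{c(\cdot,\eta)\geq\tfrac{24}{25},\ \rho\geq\rho_2\right\},\qquad \psi=b_\eta+\tfrac{49}{50}(\rho-1).
\]
On $\Omega$ we have $\delta(\cdot,\xi_\pm)\leq\sqrt2+\frac{\sqrt2}{5}<\sqrt3$, so that $\Omega\subset U_{\xi_+}\cap U_{\xi_-}\cap U_\eta$. By Lemma \ref{lem_super} and \eqref{eq_rho}, on $\Omega$ we have
\begin{align}\label{eq_three}
	\Delta_f\beta+\beta\leq0,\qquad \Delta_f\psi+\psi\leq0,\qquad \Delta_f\rho^2+\rho^2<0.
\end{align}
By Lemma \ref{lem_proper}, the sets $\Omega\cap\{\rho\leq T\}$ are compact.

We claim that $\beta$ has a zero in $\Omega$. Suppose not. On the part of $\partial\Omega$ where $c(\cdot,\eta)=\frac{24}{25}$, \eqref{eq_bbounds} gives $\psi\geq(\rho-49)/50>0$. The rest of $\partial\Omega$ is contained in the compact set $\Omega\cap\{\rho=\rho_2\}$, on which $\beta>0$. Hence $\beta+\varepsilon\psi\geq0$ on $\partial\Omega$ for some $\varepsilon>0$.

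The quotient $(\beta+\varepsilon\psi)/\rho^2$ tends to zero as $\rho\to\infty$. If it were negative somewhere in $\Omega$, it would attain a minimum $-\kappa<0$ at an interior point. The function $u=\beta+\varepsilon\psi+\kappa\rho^2$ would then have the minimum value zero at that point, whereas \eqref{eq_three} gives $\Delta_fu<0$ there. This is impossible, so $\beta\geq-\varepsilon\psi$ on $\Omega$. Along the flow line of $\eta$, however,
\[
	-\psi\geq r-C_1-\tfrac{49}{50}\rho\to\infty,
\]
which contradicts \eqref{eq_beta}. This proves the claim.

Since $\beta\geq0$ and $\Delta_f\beta\leq0$ on $U_{\xi_+}\cap U_{\xi_-}$, the strong maximum principle shows that $\beta$ vanishes on a small closed ball $B$. On $B$, the function $b=b_{\xi_+}=-b_{\xi_-}$ satisfies both $\Delta_fb\leq-b$ and $\Delta_f(-b)\leq b$. By the maximum principle, $b$ coincides with the solution $v$ of $\Delta_fv=-b$ in $B$ with $v=b$ on $\partial B$. By elliptic regularity, $b$ is therefore smooth in the interior of $B$. By Lemma \ref{lem_super}, $|\nabla b|=1$. The Bochner formula and \eqref{fundeq} now give
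\[
	0=\tfrac12\Delta_f|\nabla b|^2=|\nabla^2b|^2+\inner{\nabla\Delta_fb}{\nabla b}+|\nabla b|^2=|\nabla^2b|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_split}]
Since $\pi_1(M)$ is finite, the hypotheses pass to the universal covering, and we may assume that $M$ is simply connected. By Proposition \ref{prop_parallel}, an open subset of $M$ carries a parallel unit vector field. As $g$ is analytic, this field extends to $M$ \cite[Chapter II, Section 10]{kn}. By the de Rham theorem and \eqref{fundeq}, we have $M=M'\times\R$ and $f=f_1+y^2/2$, where $(M',f_1)$ is a simply connected gradient shrinking Ricci soliton with bounded scalar curvature. The slice $M'\times\{y\}$ avoids any given compact set when $|y|$ is large, so $\Ric\geq0$ on all of $M'$.

Let $t$ be large. If $M'$ is compact, then $f^{-1}(t)$ consists of two copies of $M'$. If $M'$ has exactly one end, then $f^{-1}(t)$ is the double of $K=\{f_1\leq t\}$. Since $f_1$ has no critical points in $\{f_1\geq t\}$, the set $K$ is a deformation retract of $M'$ and $\partial K$ is connected. The double is then simply connected, by the theorem of van Kampen.

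Both cases contradict the hypothesis, so $M'$ has at least two ends. By \cite{cg}, $M'=N\times\R$ with $N$ compact, and \eqref{fundeq} restricts to the soliton equation on $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cone}]
The first assertion is immediate from Theorem \ref{thm_split}. For the second, suppose that $(M,T_i^{-2}g,o)$ converges to the cone over a circle, with $T_i\to\infty$. Then $\rho/T_i$ converges to the distance to the vertex. Let $A_i=\{T_i\leq\rho\leq3T_i\}$.

Composing a Gromov--Hausdorff approximation with the angular coordinate of the cone gives a map $A_i\to\Sph^1$. Its oscillation on balls of radius $\varepsilon T_i$ is small, if $\varepsilon$ is small and $i$ is large. By averaging with a partition of unity, we replace it by a nearby continuous map. Choose a fine closed chain of points on the circle of radius $2$ in the cone, and join the corresponding points of $M$ by minimizing geodesics. This gives a loop in $A_i$ whose image in $\Sph^1$ has degree one. Hence a component of $A_i$ has infinite fundamental group. For large $i$, this component retracts by deformation onto a distant level hypersurface, and Theorem \ref{thm_split} applies.
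\end{proof}

\section{Dimension four}\label{sec_four}

We use two results of Munteanu and Wang on a complete four-dimensional gradient shrinking Ricci soliton with bounded scalar curvature. First, its curvature tensor is bounded \cite{mwgeom}. Second, let $E$ be an end on which $R$ has a positive lower bound. Then either $E$ is smoothly asymptotic to a round cylinder $\R\times\Sph^3/\Gamma$, or $(M,g,x_i)$ converges smoothly to $\Sph^2\times\R^2$ or to a $\mathbb{Z}_2$ quotient of it, for every sequence $x_i\in E$ going to infinity along an integral curve of $\nabla f$ \cite{mwinf}.

\begin{proof}[Proof of Theorem \ref{thm_four}]
Suppose that $M$ is not the Gaussian soliton, so that $R>0$. Let $E=\Sigma\times[0,\infty)$ be an end as in Section \ref{sec_prelim}. Since $\inner{\nabla R}{\nabla f}=2\Ric(\nabla f,\nabla f)\geq0$, the function $R$ is nondecreasing along the flow lines in $E$. Hence it has a positive lower bound on $E$, and the alternative above applies. By Theorem \ref{thm_split}, and since a compact two-dimensional shrinking soliton has constant curvature \cite{ham88}, it suffices to show that $\pi_1(\Sigma)$ is infinite in the second case of the alternative.

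In that case, $R\circ\varphi_s$ increases to $2$ at each point of $\Sigma$. By Dini's theorem, $R\to2$ uniformly at infinity in $E$. Suppose that $\pi_1(\Sigma)$ is finite, and let $x_i\in\tE$ be any sequence with $\rho(x_i)\to\infty$. Consider the Ricci flow
\[
	g(t)=e^{-2s}\varphi_s^*g,\qquad e^{-2s}=1-2t,\qquad t\leq0,
\]
on $M$, and lift it to $\tE$. It has bounded curvature and is noncollapsed \cite{cn}. By Hamilton's compactness theorem, a subsequence of these flows, based at $x_i$, converges to a complete ancient solution with bounded curvature. Its scalar curvature is $2/(1-2t)$.

We have $|\nabla\rho|\to1$ and $\nabla^2\rho\to0$ at infinity. By \eqref{eq_rhoflow}, $e^{-s}\rho\circ\varphi_s-\rho\to0$ at infinity for each fixed $s$. Hence $\rho-\rho(x_i)$ subconverges to a function whose gradient is a parallel unit field at every time. The limit flow is therefore the product of $\R$ with a three-dimensional ancient solution $Y$, and the level hypersurfaces through $x_i$ converge to $Y$ at time $0$.

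The sectional curvature of $Y$ is nonnegative \cite{chen}, so its Ricci eigenvalues lie in $[0,R/2]$. The equation $\partial_tR=\Delta R+2|\Ric|^2$ gives $|\Ric|^2=R^2/2$. Hence the eigenvalues are $0,R/2,R/2$. By Hamilton's strong maximum principle \cite{ham86}, $Y$ is a quotient of the round cylinder $\Sph^2\times\R$.

Since the sequence was arbitrary, the smallest Ricci eigenvalue of every sufficiently distant level hypersurface of $\tE$ is simple. This hypersurface is simply connected, so both it and the corresponding line field are orientable. Hence the deck transformations of $\Sph^2\times\R\to Y$ preserve the orientations of both factors. Thus either $Y=\Sph^2\times\R$, or $Y$ is an $\Sph^2$-bundle over a circle. In the latter case, $\tS$ would be diffeomorphic to $Y$, which is impossible.

It follows that, for any $\varepsilon>0$, every point of a sufficiently distant level hypersurface of $\tE$ is the center of an $\varepsilon$-neck. For small $\varepsilon$, a closed connected three-manifold with this property is an $\Sph^2$-bundle over a circle \cite[Appendix]{mt}. This again contradicts the simple connectivity of $\tS$, and so $\pi_1(\Sigma)$ is infinite.

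Finally, $R$ tends to $3\lambda$ on an end as in case (3), which proves the last assertion.
\end{proof}

\section{Constant scalar curvature}\label{sec_stable}

In this section, $R$ is constant. By \eqref{eq_identities} and the trace of $\cL\Ric=2\Ric$, we have $\Ric(\nabla f)=0$ and $|\Ric|^2=R$. We consider the tensor
\[
	W=\nabla_{\nabla f}\Ric.
\]

\begin{lemma}\label{lem_W}
We have $W(\nabla f)=0$, $\inner{W}{\Ric}=0$ and $\divg W=0$. If $W=0$, then $M$ is rigid.
\end{lemma}

\begin{proof}
Since $\nabla_{\nabla f}\nabla f=\nabla f$, the first two identities follow by differentiating $\Ric(\nabla f)=0$ and $|\Ric|^2=R$ along $\nabla f$. Using $\divg\Ric=0$, the Ricci identity and \eqref{eq_tensors}, we compute
\begin{align*}
	(\divg W)_j&=(\delta_{ik}-R_{ik})\nabla_kR_{ij}+\nabla_kf\,\big(R_{kl}R_{lj}+R_{ikjl}R_{il}\big)\\
	&=-R_{ik}\nabla_kR_{ij}+R_{il}\big(\nabla_lR_{ij}-\nabla_jR_{il}\big)=-\tfrac12\nabla_j|\Ric|^2=0.
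\end{align*}

Contracting the first identity of \eqref{eq_tensors} with $\nabla f$ gives
\begin{align}\label{eq_radial}
	R_{ijkl}\nabla_jf\,\nabla_lf=\big(W+\Ric-\Ric^2\big)_{ik}.
\end{align}
In particular, $\Ric=\Ric^2$ at the critical points of $f$. If $W=0$, then $|\Ric-\Ric^2|$ is constant along each flow line. Since $f$ is proper and bounded below, every flow line accumulates at a critical point as $s\to-\infty$. Hence $\Ric=\Ric^2$ on $M$, and the left-hand side of \eqref{eq_radial} vanishes. A complete soliton with this property and constant scalar curvature is rigid, by \cite[Theorem 1.2]{pewy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
Suppose that $M$ is not rigid. By Lemma \ref{lem_W}, there is a compactly supported smooth function $\chi=\chi(f)\geq0$ with $\int_M\chi|W|^2e^{-f}>0$.

The function $u=f-n/2$ satisfies $\Delta_fu=-2u$. By the growth estimates recalled in Section \ref{sec_prelim}, we may integrate by parts, and
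\[
	\int_Mu\,e^{-f}=0,\qquad \int_M|\nabla u|^2e^{-f}=2\int_Mu^2e^{-f}.
\]
Let $\zeta_j=\zeta(f/j)$, where $\zeta\geq0$ is a compactly supported smooth function equal to one on $[0,1]$. Put $u_j=\zeta_j(u-a_j)$, where the constants $a_j\to0$ are chosen so that $\int_Mu_je^{-f}=0$. Then $u_j\to u$ in $W^{1,2}(e^{-f})$. For $t>0$, consider the compactly supported tensor
\[
	h=u_j\Ric+t\chi W.
\]
Since $u_j$ and $\chi$ are functions of $f$, Lemma \ref{lem_W} gives $\divg_fh=0$ and $\inner{h}{\Ric}=Ru_j$.

Suppose that $\nabla^2y=0$. Then $\Ric(\nabla y)=0$, so $y-\inner{\nabla f}{\nabla y}$ is constant by \eqref{fundeq}. Moreover, $u_je^{-f}\nabla f$ is the gradient of a compactly supported function, and $\Delta y=0$. Hence
\[
	\int_Mu_j\,y\,e^{-f}=\int_Mu_j\inner{\nabla f}{\nabla y}e^{-f}=0.
\]
Thus $h$ is admissible in Definition \ref{def_stable}.

By \eqref{eq_tensors},
\[
	\cL(u_j\Ric)=(\Delta_fu_j+2u_j)\Ric+2\,\frac{\dd u_j}{\dd f}\,W.
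\]
For large $j$, we have $\dd u_j/\dd f=1$ on the support of $\chi$. Since $\cL$ is symmetric and $\inner{W}{\Ric}=0$, we obtain
\[
	\cQ(h)=R\int_M\big(2u_j^2-|\nabla u_j|^2\big)e^{-f}+4t\int_M\chi|W|^2e^{-f}+t^2\cQ(\chi W).
\]
The sum of the last two terms is independent of $j$ and is positive for small $t>0$. The first term tends to zero as $j\to\infty$. Hence $\cQ(h)>0$ for suitable $t$ and $j$, and $M$ is not linearly stable.
\end{proof}

\section{An example for the harmonic Ricci flow}\label{sec_example}

\begin{proof}[Proof of Proposition \ref{prop_example}]
Let $t=\tan\theta$, with $0\leq\theta<\pi/2$, be the radial coordinate of $\R^3$. Let $g_1$ and $g_2$ be the unit round metrics on the unit sphere of $\R^3$ and on the factor $\Sph^2$. Put $\lambda=\frac12$ and
\[
	g=\dd t^2+\frac{t^2}{1+t^2}\,g_1+\frac{1+t^2}{4}\,g_2,\qquad f=\frac{t^2}{4}.
\]
This is a smooth complete metric on $\R^3\times\Sph^2$. In the radial direction and on the two spheres, the eigenvalues of $\nabla^2f$ are $\lambda$, $\lambda\cos^2\theta$ and $\lambda\sin^2\theta$, respectively. Thus
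\begin{align}\label{eq_example}
	\nabla^2f\leq\lambda g,\qquad \Delta f=3\lambda,\qquad |\nabla f|^2=2\lambda f.
\end{align}
By the formulas for multiply warped products (see \cite[Lemma 2.1]{horlevel}), the corresponding eigenvalues of $\Ric$ are
\[
	4\cos^4\theta,\qquad 1+\cos^2\theta+2\cos^4\theta,\qquad \cos^2\theta\,(1+2\sin^2\theta).
\]
They are positive, so $g$ does not split off a line. The tensor $G=\Ric+\nabla^2f-\lambda g$ is
\[
	G=4\,\dd\theta^2+\sin^2\theta\left(\tfrac12+\tfrac32\cos^2\theta+2\cos^4\theta\right)g_1+\left(\tfrac18+\tfrac12\sin^2\theta\right)g_2.
\]
For $0\leq\theta\leq\pi$, this expression defines a smooth Riemannian metric $g_Z$ on $Z=\Sph^3\times\Sph^2$.

Let $\Phi$ be the identification of $\R^3\times\Sph^2$ with $\{\theta<\pi/2\}\subset Z$. Then $\Phi^*g_Z=G$, so $S=\lambda g-\nabla^2f$. By \eqref{eq_example}, $S\geq0$ and $\trg S=2\lambda$. Finally, the contracted Bianchi identity gives
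\begin{align*}
	\inner{\tau(\Phi)-\dd\Phi(\nabla f)}{\dd\Phi}&=\divg_fG-\tfrac12\dd\trg G\\
	&=\tfrac12\dd\big(\Delta f-|\nabla f|^2+2\lambda f\big),
\end{align*}
which vanishes by \eqref{eq_example}. Since $\dd\Phi$ is invertible, $\tau(\Phi)=\dd\Phi(\nabla f)$.
\end{proof}

\end{document}
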